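# A short proof of the concavity theorem for the Parisi PDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, and independently Chen, Issa and Mourrat, proved that the solution of the Ising Parisi PDE at the origin is concave in the quantile path. We give a proof that uses only the Cole–Hopf formula and calculus. A Legendre transform turns the PDE into $\partial_{mm}K=1/\partial_tK-2b_q(t)$, where the path $q$ enters only through $b_q(t)=\int_0^1\max(q(s),t)\,ds$. This coefficient is jointly convex in $(t,q)$. The second-derivative test at a maximum shows that $K$ is jointly convex too.

## 1. Introduction

### The theorem

Let $\mathcal Q_p$ be the set of nonnegative, nondecreasing, càdlàg paths in $L^p([0,1))$. For $q\in\mathcal Q_\infty$, put $q(1)=\sup q$ and $\zeta_q(t)=\operatorname{Leb}\{s:q(s)\le t\}$. Let $u=u_q$ solve the Parisi PDE on $\mathbb R_+\times\mathbb R$:

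$$
\partial_tu+\partial_{xx}u+\zeta_q(t)(\partial_xu)^2=0,\qquad u(t,x)=\log\cosh x-t\quad\text{for }t\ge q(1).\tag{1}
$$

We use the standard construction of the solution [G, JT]. For a *step path*, meaning one with finitely many values, $u_q$ is given by the Cole–Hopf formula (4) below. For general $q$, it is the uniform limit of $u_{q_n}$ along uniformly bounded step paths $q_n\to q$ in $L^1$. Define

$$
\psi(q)=-u_q(0,0),\qquad \psi_m(q)=\sup_{x\in\mathbb R}\{mx-u_q(0,x)\}\quad(-1\le m\le1).
$$

Since $u_q(0,\cdot)$ is even and convex, $\psi_0=\psi$. In the notation of [Ho], $u_q(t,x)=\Phi^{2q}(2t,x)-q(1)$. Thus $\psi(q)=q(1)-\Phi^{2q}(0,0)$ is the functional studied there.

**Theorem 1.** *For every $m\in[-1,1]$, the functional $\psi_m$ is $1$-Lipschitz for the $L^1$ norm. It has a unique continuous extension to $\mathcal Q_1$, and this extension is convex.*

The case $m=0$ is [Ho, Theorem 1.8]. Ho also states the result in terms of a diffusion profile, with two supplements. Fix $\alpha\in(0,1)$ and let $\mathcal U=\{\gamma\in C^{\alpha/2}([0,1]):\min\gamma>0\}$. For $\gamma\in\mathcal U$, let $\Psi^\gamma$ solve

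$$
-\partial_s\Psi^\gamma=\tfrac12\gamma(s)\big(\partial_{xx}\Psi^\gamma+s(\partial_x\Psi^\gamma)^2\big),\qquad\Psi^\gamma(1,x)=\log\cosh x.\tag{2}
$$

**Theorem 2** ([Ho, Theorem 3.1]).

1. *The map $\gamma\mapsto\Psi^\gamma-\log\cosh$ is Fréchet $C^2$ from $\mathcal U$ to $C_b^{1+\alpha/2,2+\alpha}([0,1]\times\mathbb R)$.*
2. *For every $s\in[0,1)$, the map $\gamma\mapsto\Psi^\gamma(s,0)$ is concave. Thus $D^2\Psi^\gamma[h,h](s,0)\le0$ for all $h\in C^{\alpha/2}([0,1])$.*
3. *For every $s\in[0,1)$ and all nonnegative $h_1,h_2\in C^{\alpha/2}([0,1])$, we have $D^2\Psi^\gamma[h_1,h_2](s,0)\le0$.*

### Previous proofs

Auffinger and Chen [AC] proved concavity along rays $c\mapsto c\gamma$. I know of three proofs of the full convexity, all from 2026.

- Ho [Ho] differentiates (2) twice in $\gamma$ using Schauder theory. He derives a min-kernel formula for the Hessian by Feynman–Kac, and finds its sign from a cone-preservation property of the transition operators.
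- Chen, Issa and Mourrat [CIM, Section 2], concurrently, differentiate the Cole–Hopf recursion in the heights of a step path. Using a monotonicity result of Panchenko [P], they show that the Hessian has nonpositive off-diagonal entries. They then show that its row sums are nonnegative.
- Boursier and Mourrat [BM, Section 6] extend the result to every $m$, by an analysis involving the magnetization martingale. Their $g_m$ is our $\psi_m$.

### What is new

Theorems 1 and 2 are therefore known, and the contribution here is the proof. We prove the stronger statement that a corrected Legendre transform of $u_q$ is *jointly* convex in the time and the path. This statement can be checked at a single maximum point. We never differentiate in the path, and we need no Hessian formula, correlation inequality, stochastic calculus or parabolic estimate.

Section 2 is the whole proof of Theorem 1. Theorem 2(2) follows from it by a change of time. The remaining sections recover Ho's supplementary results. Section 3 uses the same argument to prove a four-point inequality, which gives Theorem 2(3). Section 4 deduces Theorem 2; Schauder theory enters only there, for the regularity statement (1). Section 5 recalls the application to balanced spin glasses.

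Two ideas are borrowed. Fixing the magnetization $m$ is central to [BM], and the same Legendre transform appears in the generalized TAP free energy [CPS]. Maximizing the defect of convexity over doubled variables is the idea of Korevaar's concavity maximum principle [Ko]. Here we double the time variable and keep the space variable common.

## 2. Proof of Theorem 1

Until the last paragraph of the proof, all paths are step paths. Put

$$
b_q(t)=\int_0^1\max(q(s),t)\,ds .
$$

This function is jointly convex in $(t,q)$. Its right derivative in $t$ is $\zeta_q(t)$, and $b_q(t)=t$ for $t\ge q(1)$.

### The Cole–Hopf formula

We need the following familiar facts about $u=u_q$. It is even in $x$, the derivatives $\partial_xu$ and $\partial_{xx}u$ are bounded and jointly continuous, and

$$
\partial_{xx}u>0,\qquad \lim_{|x|\to\infty}\big(|x|-u(t,x)\big)=\log2+b_q(t).\tag{3}
$$

These facts are clear for $t\ge q(1)$, and we proceed by backward induction. Suppose that they hold for $v=u(a',\cdot)$ and that $\zeta_q\equiv z$ on $[a,a')$. Let $Z$ be a standard Gaussian variable. For $t\in[a,a']$,

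$$
u(t,x)=\frac1z\log\mathbb E\,e^{zv(Y)},\qquad Y=x+\sqrt{2(a'-t)}\,Z,\tag{4}
$$

which is read as $\mathbb E\,v(Y)$ if $z=0$. This function is smooth for $a<t<a'$. Write $\langle\cdot\rangle$ for the average over $Y$ tilted by $e^{zv(Y)}$. Then

$$
\partial_xu=\langle v'\rangle,\qquad\partial_{xx}u=\langle v''\rangle+z\big(\langle v'^2\rangle-\langle v'\rangle^2\big)>0,
$$

and both derivatives are bounded and continuous on $[a,a']\times\mathbb R$. Evenness is preserved. Since $v$ is Lipschitz, dominated convergence in (4) shows that $|x|-u(t,x)$ tends to $\log2+b_q(a')-z(a'-t)=\log2+b_q(t)$. This completes the induction.

### The dual equation

For $t\ge0$ and $m\in[-1,1]$, define

$$
K_q(t,m)=\sup_{x\in\mathbb R}\{mx-u_q(t,x)\}-m^2b_q(t).
$$

In particular,

$$
\psi_m(q)=K_q(0,m)+m^2\int_0^1q(s)\,ds.\tag{5}
$$

**Lemma 3.** *The function $K=K_q$ is continuous, $K(t,\pm1)=\log2$, and $K(t,m)-(1-m^2)t$ does not depend on $t$ for $t\ge q(1)$. For $|m|<1$, the function $K$ is $C^1$ in $t$ and $C^2$ in $m$, and*

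$$
\partial_tK>0,\qquad\partial_{mm}K=\frac1{\partial_tK}-2b_q(t).\tag{6}
$$

*Proof.* Let $\Lambda(t,m)$ denote the supremum. By (3), $\partial_xu(t,\cdot)$ is an increasing bijection from $\mathbb R$ onto $(-1,1)$, and $\Lambda(t,\pm1)=\log2+b_q(t)$. The function $\Lambda(t,\cdot)$ is finite, convex and lower semicontinuous on $[-1,1]$, hence continuous. Also, $\Lambda$ is Lipschitz in $t$ uniformly in $m$, because $\partial_tu$ is bounded. The claim for $t\ge q(1)$ follows from (1).

For $|m|<1$, the supremum is attained at the point $x=x(t,m)$ where $\partial_xu(t,x)=m$. This point depends continuously on $(t,m)$. We have $\partial_m\Lambda=x$, so $\partial_{mm}\Lambda=1/\partial_{xx}u(t,x)$. Away from the finitely many jumps of $\zeta_q$,

$$
\partial_t\Lambda=-\partial_tu(t,x)=\partial_{xx}u(t,x)+\zeta_q(t)m^2 .
$$

Hence $\partial_tK=\partial_{xx}u(t,x(t,m))$. The right side is continuous, so this identity holds for all $t\ge0$. This gives (6). ∎

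### The second-derivative test

Call a function $W(\mathbf t,m)$ on $\mathbb R_+^n\times[-1,1]$ *admissible* if:

- it is continuous and vanishes for $m=\pm1$;
- it is $C^1$ in $\mathbf t$ and $C^2$ in $m$ for $|m|<1$;
- there is $R$ such that, for each $i$, it does not depend on $t_i$ in the region $t_i\ge R$.

**Lemma 4.** *Let $W$ be admissible and let $c\ge0$. Suppose that $\partial_{mm}W\ge-2c$ at every point where $|m|<1$ and $\partial_{t_i}W\le0$ for all $i$. Then $W\le c(1-m^2)$.*

*Proof.* Let $c'>c$. The function $W-c'(1-m^2)$ takes all its values on the compact set $[0,R]^n\times[-1,1]$, so it has a global maximum. Suppose that $|m|<1$ at a maximum point. Each $t_i$ can be increased, so $\partial_{t_i}W\le0$ there, even if $t_i=0$. Also $\partial_{mm}W\le-2c'$ there, which contradicts the hypothesis. So the maximum is attained at $m=\pm1$ and equals $0$. Let $c'\downarrow c$. ∎

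### Conclusion

**Convexity.** Fix $q_0,q_1$ and $\theta\in(0,1)$. Put $q_\theta=(1-\theta)q_0+\theta q_1$ and $t_\theta=(1-\theta)t_0+\theta t_1$, and define

$$
W(t_0,t_1,m)=K_{q_\theta}(t_\theta,m)-(1-\theta)K_{q_0}(t_0,m)-\theta K_{q_1}(t_1,m).
$$

By Lemma 3, $W$ is admissible with $R=\max(q_0(1),q_1(1))/\min(\theta,1-\theta)$. Indeed, $t_i\ge R$ forces $t_i\ge q_i(1)$ and $t_\theta\ge q_\theta(1)$, and then the terms linear in $t_i$ cancel.

Write $\chi_j=\partial_tK_{q_j}(t_j,m)>0$ for $j\in\{0,1,\theta\}$. Then

$$
\partial_{t_0}W=(1-\theta)(\chi_\theta-\chi_0),\qquad\partial_{t_1}W=\theta(\chi_\theta-\chi_1),
$$

and (6) gives

$$
\partial_{mm}W=\Big[\frac1{\chi_\theta}-\frac{1-\theta}{\chi_0}-\frac\theta{\chi_1}\Big]+2\Big[(1-\theta)b_{q_0}(t_0)+\theta b_{q_1}(t_1)-b_{q_\theta}(t_\theta)\Big].
$$

Where both time derivatives are nonpositive, we have $\chi_\theta\le\min(\chi_0,\chi_1)$, so the first bracket is nonnegative. The second bracket is nonnegative by the joint convexity of $b$. Lemma 4 with $c=0$ gives $W\le0$. That is,

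$$
(t,q)\longmapsto K_q(t,m)\quad\text{is jointly convex.}
$$

By (5), $\psi_m$ is convex on step paths.

**Lipschitz bound.** The function $W(t,m)=K_{q_0}(t,m)-K_{q_1}(t,m)$ is admissible. Where $\partial_tW\le0$, equation (6) gives

$$
\partial_{mm}W\ge-2\big(b_{q_0}(t)-b_{q_1}(t)\big)\ge-2\|q_0-q_1\|_{L^1}.
$$

By Lemma 4, $W\le(1-m^2)\|q_0-q_1\|_{L^1}$. By (5) and symmetry, $|\psi_m(q_0)-\psi_m(q_1)|\le\|q_0-q_1\|_{L^1}$.

**Extension.** Step paths form a dense convex subset of $\mathcal Q_1$. So $\psi_m$ extends uniquely from them to a continuous function on $\mathcal Q_1$, which is $1$-Lipschitz and convex. By the construction of $u_q$, this extension agrees with the original $\psi_m$ on $\mathcal Q_\infty$. Theorem 1 is proved. ∎

*Remark (motivation only).* Equation (6) can be written as

$$
\tfrac12\partial_{mm}K+b_q(t)+\inf_{a\ge0}\big\{a\,\partial_tK-\sqrt{2a}\big\}=0.
$$

This is the Bellman equation for choosing an increasing clock $T$, at running cost $b_q(T)-(2\dot T)^{1/2}$, until a Brownian motion leaves $(-1,1)$. The Brownian motion does not depend on $q$, and the cost is jointly convex in $(T,q)$. This suggests interpolating the time together with the path.

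## 3. A four-point inequality

The same argument gives a finer inequality, of the type used by Bénilan and Crandall for completely accretive operators [BC]. It is a derivative-free counterpart of the Hessian sign conditions in [CIM].

**Proposition 5.** *Let $f:\mathbb R\to\mathbb R$ be nondecreasing and $1$-Lipschitz, with $f(0)=0$. For $q_0,q_1\in\mathcal Q_1$, put*

$$
q_2=q_0+f(q_1-q_0),\qquad q_3=q_1-f(q_1-q_0).
$$

*Then $q_2,q_3\in\mathcal Q_1$, and for all $m\in[-1,1]$,*

$$
\psi_m(q_2)+\psi_m(q_3)\le\psi_m(q_0)+\psi_m(q_1).
$$

*Proof.* The maps $(x,y)\mapsto x+f(y-x)$ and $(x,y)\mapsto y-f(y-x)$ are Lipschitz, are nondecreasing in each variable, and vanish at the origin. So $q_2,q_3\in\mathcal Q_1$.

By continuity of $\psi_m$, we may assume that $q_0,q_1$ are step paths. We may also assume that $f\in C^1$ and $\varepsilon\le f'\le1-\varepsilon$ for some $\varepsilon>0$. To arrange this, mollify $f$, subtract its value at $0$, and replace the result $\tilde f$ by $\varepsilon x+(1-2\varepsilon)\tilde f(x)$.

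Put $t_2=t_0+f(t_1-t_0)$ and $t_3=t_1-f(t_1-t_0)$, and define

$$
W(t_0,t_1,m)=K_{q_2}(t_2,m)+K_{q_3}(t_3,m)-K_{q_0}(t_0,m)-K_{q_1}(t_1,m).
$$

We have $t_2+t_3=t_0+t_1$ and $t_2,t_3\ge\varepsilon(t_0+t_1)$. So $W$ is admissible by Lemma 3.

Let $\chi_j=\partial_tK_{q_j}(t_j,m)$ and $\theta=f'(t_1-t_0)$. The conditions $\partial_{t_0}W\le0$ and $\partial_{t_1}W\le0$ read

$$
(1-\theta)\chi_2+\theta\chi_3\le\chi_0,\qquad\theta\chi_2+(1-\theta)\chi_3\le\chi_1 .
$$

Since $x\mapsto1/x$ is decreasing and convex on $(0,\infty)$, they imply

$$
\frac1{\chi_0}+\frac1{\chi_1}\le\frac1{\chi_2}+\frac1{\chi_3}.\tag{7}
$$

Next fix $s$ and put $d_j=q_j(s)-t_j$. By the mean value theorem for $f$, there is $\kappa\in[0,1]$ such that

$$
d_2=(1-\kappa)d_0+\kappa d_1,\qquad d_3=\kappa d_0+(1-\kappa)d_1.
$$

Hence the positive parts satisfy $d_2^++d_3^+\le d_0^++d_1^+$. Since $b_q(t)=t+\int_0^1(q(s)-t)^+ds$, integration gives

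$$
b_{q_2}(t_2)+b_{q_3}(t_3)\le b_{q_0}(t_0)+b_{q_1}(t_1).\tag{8}
$$

By (6), (7) and (8), Lemma 4 applies with $c=0$, so $W\le0$. Set $t_0=t_1=0$, and use (5) together with $q_2+q_3=q_0+q_1$. ∎

## 4. Proof of Theorem 2

**Part (1).** This is the standard implicit function argument, as in [Ho]. Its only role is to give meaning to $D^2\Psi^\gamma$. Put $g=\log\cosh$. On $[0,1]\times\mathbb R$, consider the spaces

$$
\mathcal Y=C_b^{\alpha/2,\alpha},\qquad \mathcal X=\{w\in C_b^{1+\alpha/2,2+\alpha}:w(1,\cdot)=0\}.
$$

We use two published facts.

- If $a,\beta\in\mathcal Y$ and $\inf a>0$, then $\partial_s+a\partial_{xx}+\beta\partial_x$ is an isomorphism from $\mathcal X$ to $\mathcal Y$. This is [Kr, Theorem 9.2.3], after reversing time and multiplying by an exponential in time.
- All spatial derivatives of positive order of the Parisi solution are bounded and continuous [JT, Theorem 4].

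By the second fact and (2), $\partial_x\Psi^\gamma$ and $\partial_{xx}\Psi^\gamma$ are bounded and Lipschitz in $(s,x)$. So $\partial_s\Psi^\gamma\in\mathcal Y$ and $\Psi^\gamma-g\in\mathcal X$. Since $\mathcal Y$ is a Banach algebra,

$$
\mathcal R(\gamma,w)=\partial_sw+\tfrac12\gamma\big(\partial_{xx}w+g''+s(\partial_xw+g')^2\big)
$$

is a continuous polynomial map from $\mathcal U\times\mathcal X$ to $\mathcal Y$. It vanishes at $(\gamma,\Psi^\gamma-g)$.

The derivative of $\mathcal R$ in $w$ is an operator of the above type, with $a=\gamma/2$ and $\beta=\gamma s(\partial_xw+g')$. The difference of two zeros $w,\tilde w$ of $\mathcal R(\gamma,\cdot)$ is annihilated by another such operator, with $\beta=\frac12\gamma s(\partial_xw+\partial_x\tilde w+2g')$. So the zero is unique. By the implicit function theorem, $\gamma\mapsto\Psi^\gamma-g$ is $C^\infty$.

**Part (2).** Fix $s\in[0,1)$ and define a linear map $Q$ by

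$$
(Qh)(r)=\frac12\int_s^{\max(r,s)}h(\rho)\,d\rho .
$$

For $q=Q\gamma$ we have $\zeta_q(q(r))=r$ on $[s,1]$. The time change $t=q(r)$ therefore turns (1) into (2), and $\Psi^\gamma(r,x)=u_q(q(r),x)+q(1)$ for $r\in[s,1]$. In particular,

$$
F(\gamma):=\Psi^\gamma(s,0)=(Q\gamma)(1)-\psi(Q\gamma).\tag{9}
$$

By Theorem 1, $F$ is concave.

**Part (3).** By continuity of the bilinear form $D^2F(\gamma)$, we may assume $h_1,h_2>0$. Then $Qh_1+Qh_2$ is strictly increasing on $[s,1]$. Define $f$ on its range by $f(Qh_1+Qh_2)=Qh_1$, and extend $f$ continuously by constants. We have $f(0)=0$, and on the range the slope of $f$ is $h_1/(h_1+h_2)\in[0,1]$.

Apply Proposition 5 with $q_0=Q\gamma$ and $q_1=Q(\gamma+h_1+h_2)$. Then $q_2=Q(\gamma+h_1)$ and $q_3=Q(\gamma+h_2)$, so (9) gives

$$
F(\gamma+h_1+h_2)-F(\gamma+h_1)-F(\gamma+h_2)+F(\gamma)\le0 .
$$

Replace each $h_i$ by $\varepsilon h_i$, divide by $\varepsilon^2$, and let $\varepsilon\downarrow0$. ∎

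## 5. The application to balanced models

For completeness, we recall how Theorem 1 gives [Ho, Theorem 1.6]. This deduction is Ho's and uses the same external results. A more general free energy formula is proved in [CIM].

Split $N$ Ising spins into $D$ species $I_{N,d}$, with proportions $\lambda_{N,d}\to\lambda_d>0$. Let $\xi=\sum_{k\ge1}\xi_k$, where $\xi_k$ is a homogeneous polynomial of degree $k$ on $\mathbb R^D$ with nonnegative coefficients. Assume $\xi((1+\varepsilon)\mathbf 1)<\infty$ for some $\varepsilon>0$. Let $H_N$ be the centered Gaussian field with

$$
\mathbb E H_N(\sigma)H_N(\tau)=N\xi\Big(\big(\tfrac1N\textstyle\sum_{i\in I_{N,d}}\sigma_i\tau_i\big)_{d\le D}\Big),
$$

and put $F_N(\xi,\lambda_N)=\frac1N\mathbb E\log\big(2^{-N}\sum_\sigma e^{H_N(\sigma)}\big)$.

The model is *balanced* if, for each $k$, the number $\partial_d\xi_k(\lambda)$ does not depend on $d$. Put $\bar\xi(x)=\xi(x\lambda)$, and let $F_N(\bar\xi)$ be the corresponding one-species free energy.

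**Corollary 6.** *For a balanced model, $\lim_NF_N(\xi,\lambda_N)=\lim_NF_N(\bar\xi)$.*

*Proof.* Bates and Sohn [BS, Theorem 1.3] proved that $\liminf_NF_N(\xi,\lambda_N)\ge\lim_NF_N(\bar\xi)$. For the other direction, define

$$
\mathcal H(\xi,\lambda)=\sup_{\substack{p\in\mathcal Q_\infty^D\\ p_d\le\lambda_d}}\ \inf_{q\in\mathcal Q_\infty^D}\Big\{\sum_{d}\Big(\lambda_d\psi(q_d)-\int_0^1p_dq_d\Big)+\frac12\int_0^1\xi(p)\Big\}.
$$

The restriction $p_d\le\lambda_d$ loses nothing: since $\psi(q_d)\le\|q_d\|_{L^1}$, the infimum is otherwise $-\infty$.

We use the Hamilton–Jacobi results in the form recorded in [Ho, Section 2]. *Provided that $\psi$ is convex*, Mourrat's bound [M, Theorem 3.4] and the Hopf formula of Chen and Xia [CX, Theorems 4.7(3) and 4.14] give

$$
\limsup_NF_N(\xi,\lambda_N)\le\tfrac12\xi(\lambda)-\mathcal H(\xi,\lambda).
$$

Under the same hypothesis, the Hopf formula and [CM, Theorem 1.1] give

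$$
\lim_NF_N(\bar\xi)=\tfrac12\bar\xi(1)-\mathcal H(\bar\xi,1).
$$

Theorem 1 supplies this hypothesis. Now restrict the supremum in $\mathcal H(\xi,\lambda)$ to $p_d=\lambda_d\bar p$, where $\bar p\in\mathcal Q_\infty$ and $\bar p\le1$. With $\bar q=\sum_d\lambda_dq_d$, convexity shows that the expression in braces is at least

$$
\psi(\bar q)-\int_0^1\bar p\,\bar q+\frac12\int_0^1\bar\xi(\bar p).
$$

Hence $\mathcal H(\xi,\lambda)\ge\mathcal H(\bar\xi,1)$. Since $\xi(\lambda)=\bar\xi(1)$, the upper bound follows. ∎

## References

[AC] A. Auffinger and W.-K. Chen, *The Legendre structure of the Parisi formula*, Comm. Math. Phys. 348 (2016).

[BC] Ph. Bénilan and M. G. Crandall, *Completely accretive operators*, in Semigroup Theory and Evolution Equations, Dekker, 1991.

[BM] J. Boursier and J.-C. Mourrat, *Free energy of non-convex multi-species Ising spin glasses with external fields*, arXiv:2610.18350.

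[BS] E. Bates and Y. Sohn, *Balanced multi-species spin glasses*, 2025.

[CIM] H.-B. Chen, V. Issa and J.-C. Mourrat, *Free energy of non-convex multi-species spin glasses with centered Ising spins*, arXiv:2606.16636.

[CM] H.-B. Chen and J.-C. Mourrat, *On the free energy of vector spin glasses with nonconvex interactions*, Probab. Math. Phys. 6 (2025).

[CPS] W.-K. Chen, D. Panchenko and E. Subag, *The generalized TAP free energy*, arXiv:1812.05066.

[CX] H.-B. Chen and J. Xia, *Hamilton–Jacobi equations from mean-field spin glasses*, Probab. Theory Related Fields (2025).

[G] F. Guerra, *Broken replica symmetry bounds in the mean field spin glass model*, Comm. Math. Phys. 233 (2003).

[Ho] F.-H. Ho, *A concavity theorem for the Parisi PDE*, arXiv:2606.15432.

[JT] A. Jagannath and I. Tobasco, *A dynamic programming approach to the Parisi functional*, Proc. Amer. Math. Soc. 144 (2016).

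[Ko] N. J. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983).

[Kr] N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces*, Amer. Math. Soc., 1996.

[M] J.-C. Mourrat, *Free energy upper bound for mean-field vector spin glasses*, Ann. Inst. Henri Poincaré Probab. Stat. 59 (2023).

[P] D. Panchenko, *A question about the Parisi functional*, Electron. Commun. Probab. 10 (2005).
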